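\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\mA}{\mathscr{A}}
\newcommand{\W}{\mathscr{WAP}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\spX}{\langle X\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Countable triangles]{On countable triangles and extreme non-Arens regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Arens product, extremely non-Arens regular, weakly almost periodic functional, $\ell^1$-base, triangle, double limit criterion}

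\begin{abstract}
Filali and Galindo showed that if an $\ell^1(\eta)$-base of a Banach algebra approximates an upper and a lower triangle of products, then the dual of its span contains a copy of $\ell^\infty(\eta)$ modulo the weakly almost periodic functionals. We give a short, self-contained proof of this theorem, with the same constants. Instead of partitioning directed sets into cofinal subsets, we select $\eta$ disjoint double sequences in the base. The difference of the two iterated limits along them is an explicit left inverse of the embedding. The resulting criteria for extreme non-Arens regularity follow at once.
\end{abstract}
\maketitle

\section{Introduction}

The second dual of a Banach algebra $\mA$ carries two natural products, introduced by Arens \cite{arens}, and $\mA$ is called \emph{Arens regular} when they agree. By a theorem of Pym \cite{pym}, this happens exactly when the space $\W(\mA)$ of weakly almost periodic functionals is all of $\mA^*$. At the opposite end are Granirer's \emph{extremely non-Arens regular} algebras \cite{granirer}, for which a closed subspace of $\mA^*/\W(\mA)$ can be mapped onto $\mA^*$. Group algebras of infinite locally compact groups are of this kind \cite{FGgroup}, and so are many Fourier algebras \cite{granirer,hu}.

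Filali and Galindo found a common source for results of this type. Their main theorem \cite[Theorem 3.9]{FG} starts from an $\ell^1(\eta)$-base $X$ that approximates the upper and lower triangles of a matrix of products $(a_\alpha b_\beta)$, and embeds $\ell^\infty(\eta)$ in $\spX^*/\W(\mA)|_{\spX}$. It is applied in \cite{FG} to Segal algebras and to Fig\`a-Talamanca Herz algebras, and in \cite{EFG} to ideals of Fourier and group algebras.

The proof in \cite{FG} first splits each index set into $\eta$ cofinal subsets, by a lemma of van Douwen \cite{douwen}. Functionals are defined from these partitions, in a way that depends on which of two injectivity hypotheses holds. Their distance to the weakly almost periodic functionals is then bounded below by passing to subnets and combining a series of $\varepsilon$-estimates. To reach extreme non-Arens regularity, one also uses that $\ell^\infty(\eta)$ is an injective Banach space. The only other proof we know of, given for preduals of von Neumann algebras in \cite[Section 3]{FGvN}, rests on the same partition and the same kind of estimates.

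Our starting point is that cofinality is not needed. The failure of weak almost periodicity is witnessed by sequences, so it is enough to find $\eta$ disjoint \emph{countable} triangles. These can be picked greedily, since each new index has only finitely many conditions to meet. We then write down two operators,
\[
\ell^\infty(\eta)\xrightarrow{\ \Psi\ }\spX^*\xrightarrow{\ \Delta\ }\ell^\infty(\eta).
\]
The first puts the matrix $\bc(\lambda)\sgn(n-m)$ on the $\lambda$th double sequence. The second takes half the difference of the two iterated limits along it. Then $\Delta\Psi$ is the identity and $\Delta$ vanishes on weakly almost periodic functionals, which proves the theorem. The partition lemma, the subnets, the distance estimates, the division into cases and the injectivity of $\ell^\infty(\eta)$ all drop out.

Several ingredients come from earlier work. Giving a functional opposite values on the two triangles is the idea of \cite{FG}. The double limit criterion is Grothendieck's \cite{groth}. Its use on countable triangles in semigroups and groups is classical, see Young \cite{young} and \cite{baker-rejali,chou,craw-young}. The coordinates of $\Delta$ are in effect differences of the two Arens products, and that such differences annihilate $\W(\mA)$ is due to Pym \cite{pym}. Choosing a fresh point at each stage of a transfinite recursion is a standard device, familiar from the construction of Bernstein sets. Our contribution is the reduction of the theorem, for arbitrary $\eta$, to countable triangles, together with the explicit left inverse.

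Section 2 fixes the notation. The theorem is proved in Section 3 (Theorem \ref{main}). Section 4 shows that the same argument yields the criteria for approximate identities and TI-nets in \cite{FG}, and the embedding theorem of \cite{FGvN}.

\section{Preliminaries and notation}

Let $\mA$ be a Banach algebra. For $f\in\mA^*$ and $a\in\mA$, define $fa\in\mA^*$ by $(fa)(b)=f(ab)$. The functional $f$ is \emph{weakly almost periodic} if $\{fa:\norm a\le1\}$ is relatively weakly compact. These functionals form the closed subspace $\W(\mA)$ of $\mA^*$. We write $d(\mA)$ for the least cardinality of a dense subset of $\mA$.

\begin{definition}[\cite{granirer}]
The algebra $\mA$ is \emph{extremely non-Arens regular} (enAr) if some closed subspace of $\mA^*/\W(\mA)$ admits a bounded linear map onto $\mA^*$.
\end{definition}

\begin{definition}\label{base}
A bounded set $X\subseteq\mA$ of infinite cardinality $\eta$ is an \emph{$\ell^1(\eta)$-base with constant $K$} if
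\[
\sum_{x\in F}|t_x|\le K\Bigl\Vert\sum_{x\in F}t_x\,x\Bigr\Vert
\]
for all finite $F\subseteq X$ and all scalars $t_x$.
\end{definition}

By this inequality, every bounded function $h$ on $X$ extends uniquely to a linear functional on the linear span $\spX$, and the extension has norm at most $K\norm h_\infty$.

Throughout, $p$ is a fixed free ultrafilter on $\N=\{1,2,\dots\}$. Every sequence in a compact Hausdorff space has a limit along $p$. We need only the easy half of Grothendieck's criterion, and we include its proof.

\begin{lemma}\label{double}
If $f\in\W(\mA)$ and $(a_m)$, $(b_n)$ are bounded sequences in $\mA$, then
\[
\lim_{m\to p}\lim_{n\to p}f(a_mb_n)=\lim_{n\to p}\lim_{m\to p}f(a_mb_n).
\]
\end{lemma}

\begin{proof}
Along $p$, the sequence $(fa_m)$ has a weak limit $g\in\mA^*$ and $(b_n)$ has a weak$^*$ limit $\nu\in\mA^{**}$. The left side is $\lim_{m\to p}\nu(fa_m)=\nu(g)$ and the right side is $\lim_{n\to p}g(b_n)=\nu(g)$.
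\end{proof}

\section{Countable triangles and the main theorem}

We first recall the terminology of \cite{FG} needed for the statement. Cardinals are identified with initial ordinals.

\begin{definition}
A \emph{tail} of a directed set $(\Lambda,\preceq)$ is a set of the form $\{\alpha\in\Lambda:\alpha\succeq\xi\}$ with $\xi\in\Lambda$. The \emph{true cardinality} of $\Lambda$ is
\[
\mathrm{tr}|\Lambda|=\min_{\xi\in\Lambda}|\{\alpha\in\Lambda:\alpha\succ\xi\}|.
\]
\end{definition}

A finite intersection of tails contains a tail, and so has at least $\mathrm{tr}|\Lambda|$ elements. This is all we use about directed sets.

\begin{definition}\label{tri}
Let $\Lambda_1,\Lambda_2$ be cofinal subsets of a directed set, and let $A=\{a_\alpha:\alpha\in\Lambda_1\}$ and $B=\{b_\beta:\beta\in\Lambda_2\}$ be subsets of $\mA$. The products $a_\alpha b_\beta$ with $\alpha\prec\beta$ form the \emph{upper triangle} $T^u_{AB}$, and those with $\beta\prec\alpha$ form the \emph{lower triangle} $T^l_{AB}$. Let
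\[
X_1=\{x_{\alpha\beta}:(\alpha,\beta)\in\mathcal U_1\},\qquad
X_2=\{y_{\alpha\beta}:(\alpha,\beta)\in\mathcal U_2\}
\]
be subsets of $\mA$ indexed, possibly with repetitions, by sets $\mathcal U_1,\mathcal U_2\subseteq\Lambda_1\times\Lambda_2$.
\begin{enumerate}
\item $X_1$ \emph{approximates segments in $T^u_{AB}$} if, for each $\alpha\in\Lambda_1$, the element $x_{\alpha\beta}$ is defined for all $\beta$ in a tail of $\Lambda_2$ and $\lim_\beta\norm{x_{\alpha\beta}-a_\alpha b_\beta}=0$.
\item $X_2$ \emph{approximates segments in $T^l_{AB}$} if, for each $\beta\in\Lambda_2$, the element $y_{\alpha\beta}$ is defined for all $\alpha$ in a tail of $\Lambda_1$ and $\lim_\alpha\norm{y_{\alpha\beta}-a_\alpha b_\beta}=0$.
\item $X_j$ is \emph{vertically injective} if equal entries of $X_j$ always have the same index $\beta$, and \emph{horizontally injective} if they always have the same index $\alpha$.
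\end{enumerate}
\end{definition}

The conditions placed here on $\mathcal U_1$ and $\mathcal U_2$ are called vertical and horizontal cofinality in \cite{FG}. The two adjectives are interchanged in \cite[Definition 3.3]{FG}. We follow the proof of \cite[Theorem 3.9]{FG}, whose reading is the one that gives the limits a meaning.

Here is the theorem of Filali and Galindo. As in \cite{FG}, an isomorphism is not required to be onto. A coset in the quotient below is measured by its distance to zero, so it makes no difference whether one divides by $\W(\mA)|_{\spX}$ or by its closure.

\begin{theorem}\label{main}
Let $\mA$ be a Banach algebra and $\eta$ an infinite cardinal. Let $A,B\subseteq\mA$ be bounded sets indexed by cofinal subsets $\Lambda_1,\Lambda_2$ of a directed set, with $\mathrm{tr}|\Lambda_1|=\mathrm{tr}|\Lambda_2|=\eta$. Let $X_1,X_2\subseteq\mA$ be disjoint sets such that
\begin{enumerate}
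\item $X=X_1\cup X_2$ is an $\ell^1(\eta)$-base with constant $K$, and $\norm x\le M$ for all $x\in X$;
\item $X_1$ approximates segments in $T^u_{AB}$ and $X_2$ approximates segments in $T^l_{AB}$;
\item one of $X_1,X_2$ is vertically injective and the other is horizontally injective.
\end{enumerate}
Then there is a linear isomorphism $\mathcal J$ of $\ell^\infty(\eta)$ into $\spX^*/\W(\mA)|_{\spX}$, with
\[
M^{-1}\norm\bc_\infty\le\norm{\mathcal J\bc}\le K\norm\bc_\infty\qquad(\bc\in\ell^\infty(\eta)).
\]
In particular, $\mA$ is not Arens regular.
\end{theorem}

\begin{proof}
We keep the notation of Definition \ref{tri}.

\smallskip
\textbf{Step 1:} \emph{There are indices $\alpha(\lambda,n)\in\Lambda_1$ and $\beta(\lambda,n)\in\Lambda_2$, for $\lambda<\eta$ and $n\in\N$, all distinct, such that the elements}
\[
z^\lambda_{mn}=\begin{cases}
x_{\alpha(\lambda,m)\,\beta(\lambda,n)}&\text{if }m<n,\\
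y_{\alpha(\lambda,m)\,\beta(\lambda,n)}&\text{if }m>n
\end{cases}
\]
\emph{are defined and satisfy}
\begin{equation}\label{approx}
\norm{z^\lambda_{mn}-a_{\alpha(\lambda,m)}\,b_{\beta(\lambda,n)}}<\frac1{\max\{m,n\}}\qquad(m\ne n).
\end{equation}

Well-order the pairs $(\lambda,k)\in\eta\times\N$ by the ordinal sum $\lambda+k$, breaking ties by $k$. Every sum is less than $\eta$ and occurs only finitely often, so every pair has fewer than $\eta$ predecessors. At stage $(\lambda,k)$ we choose $\alpha(\lambda,k)$ and $\beta(\lambda,k)$. For this $\lambda$, there are finitely many instances of \eqref{approx} with $\max\{m,n\}=k$, and each involves one of the new indices and one index already chosen. By (ii), they all hold once the new indices lie in suitable tails of $\Lambda_1$ and $\Lambda_2$. A tail has at least $\eta$ elements and fewer than $\eta$ indices have been used, so two distinct unused indices are available.

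\smallskip
\textbf{Step 2:} \emph{The operator $\Psi$.}

We claim that
\begin{equation}\label{sep}
z^\lambda_{mn}=z^{\mu}_{rs}\quad\Longrightarrow\quad\lambda=\mu\ \text{ and }\ \sgn(n-m)=\sgn(s-r).
\end{equation}
The signs agree because $X_1$ and $X_2$ are disjoint. By (iii), we then have $\alpha(\lambda,m)=\alpha(\mu,r)$ or $\beta(\lambda,n)=\beta(\mu,s)$, and either equality forces $\lambda=\mu$. So, for $\bc\in\ell^\infty(\eta)$, we may put
\[
(\Psi\bc)(z^\lambda_{mn})=\bc(\lambda)\sgn(n-m),\qquad \Psi\bc=0\ \text{ on the rest of }X.
\]
By (i), this defines a linear map $\Psi\colon\ell^\infty(\eta)\to\spX^*$ with $\norm\Psi\le K$.

\smallskip
\textbf{Step 3:} \emph{The left inverse $\Delta$.}

Define a linear map $\Delta\colon\spX^*\to\ell^\infty(\eta)$, of norm at most $M$, by
\[
(\Delta g)(\lambda)=\frac12\Bigl(\lim_{m\to p}\lim_{n\to p}g(z^\lambda_{mn})-\lim_{n\to p}\lim_{m\to p}g(z^\lambda_{mn})\Bigr).
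\]
For $g=\Psi\bc$ the two iterated limits are $\bc(\lambda)$ and $-\bc(\lambda)$. For $g=f|_{\spX}$ with $f\in\W(\mA)$, the inner limits do not change when $f(z^\lambda_{mn})$ is replaced by $f(a_{\alpha(\lambda,m)}b_{\beta(\lambda,n)})$, by \eqref{approx}. The two iterated limits are then equal by Lemma \ref{double}. Hence
\begin{equation}\label{inverse}
\Delta\bigl(\Psi\bc-f|_{\spX}\bigr)=\bc\qquad(\bc\in\ell^\infty(\eta),\ f\in\W(\mA)).
\end{equation}
It follows that $\norm\bc_\infty\le M\norm{\Psi\bc-f|_{\spX}}$, so $\mathcal J\bc=\Psi\bc+\W(\mA)|_{\spX}$ satisfies both stated inequalities. If $\bc\neq0$, a Hahn--Banach extension of $\Psi\bc$ to $\mA$ is not weakly almost periodic, and so $\mA$ is not Arens regular.
\end{proof}

The left inverse also supplies the surjection of \cite[Corollary 3.10]{FG}.

\begin{corollary}\label{enar}
Under the hypotheses of Theorem \ref{main}, the formula $f+\W(\mA)\mapsto\Delta(f|_{\spX})$ defines a bounded linear map of $\mA^*/\W(\mA)$ onto $\ell^\infty(\eta)$. If also $d(\mA)\le\eta$, then $\mA$ is enAr.
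\end{corollary}

\begin{proof}
By \eqref{inverse}, the map is well defined and sends the class of any Hahn--Banach extension of $\Psi\bc$ to $\bc$. If $d(\mA)\le\eta$, evaluation on a dense subset of the unit ball embeds $\mA^*$ isometrically in $\ell^\infty(\eta)$. The preimage of this copy of $\mA^*$ is a closed subspace of $\mA^*/\W(\mA)$ that is mapped onto it.
\end{proof}

\begin{remark}
Step 1 asks for strictly less than a partition into cofinal sets. The proof is unchanged if the limits in Definition \ref{tri} are taken along arbitrary filters on $\Lambda_1$ and $\Lambda_2$ whose members have at least $\eta$ elements, with these members in the role of tails. This includes uniform ultrafilters on $\eta$. For them van Douwen's lemma has no analogue, since two disjoint sets cannot both meet every member of an ultrafilter.

Condition (iii) can be weakened too. Step 2 uses only that two equal entries of $X_j$ have at least one of their two indices in common.
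\end{remark}

\section{Algebras with bai's, TI-nets or orthogonal bases}

A bounded net $(e_\alpha)_{\alpha\in\Lambda}$ in $\mA$ is a \emph{bounded approximate identity} (bai) if $e_\alpha a\to a$ and $ae_\alpha\to a$ for all $a\in\mA$. It is a \emph{weak TI-net} if
\[
\lim_\alpha\norm{e_\alpha e_\beta-e_\alpha}=\lim_\alpha\norm{e_\beta e_\alpha-e_\alpha}=0\qquad(\beta\in\Lambda).
\]
The next result is \cite[Theorems 4.2 and 4.6]{FG}. Van Douwen's lemma is used there a second time, to make $X_1$ and $X_2$ disjoint. Step 1 makes this unnecessary.

\begin{theorem}
Let $(e_\alpha)_{\alpha\in\Lambda}$ be a bai or a weak TI-net in $\mA$, with $\mathrm{tr}|\Lambda|=\eta$. Suppose that its terms are distinct and form an $\ell^1(\eta)$-base $X$. Then the conclusions of Theorem \ref{main} and Corollary \ref{enar} hold.
\end{theorem}

\begin{proof}
Carry out Step 1 with $\Lambda_1=\Lambda_2=\Lambda$ and $a_\alpha=b_\alpha=e_\alpha$, taking $(x_{\alpha\beta},y_{\alpha\beta})=(e_\alpha,e_\beta)$ for a bai and $(x_{\alpha\beta},y_{\alpha\beta})=(e_\beta,e_\alpha)$ for a weak TI-net. Then $z^\lambda_{mn}$ equals $e_{\alpha(\lambda,m)}$ on one side of the diagonal and $e_{\beta(\lambda,n)}$ on the other. All the chosen indices are distinct, so \eqref{sep} holds. Disjointness and condition (iii) were used only to prove \eqref{sep}, so the rest of the argument applies as it stands.
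\end{proof}

When the base is orthogonal, $\Psi$ can be made to take values in $\mA^*$. This recovers the embedding theorem of \cite[Section 3]{FGvN}.

\begin{corollary}
In Theorem \ref{main}, suppose that $\mA$ is a closed subspace of the predual of a von Neumann algebra $\mathfrak V$, and that the elements $x\in X$ are positive, have norm at least $\delta>0$ and have pairwise orthogonal support projections $s(x)$. Then $\ell^\infty(\eta)$ embeds in $\mA^*/\W(\mA)$ with distortion at most $M/\delta$.
\end{corollary}

\begin{proof}
By orthogonality, the sum $\sum_{x\in X}(\Psi\bc)(x)\norm x^{-1}s(x)$ converges weak$^*$ in $\mathfrak V$ and has norm at most $\norm\bc_\infty/\delta$. Its restriction $\widetilde\Psi\bc$ to $\mA$ is linear in $\bc$ and agrees with $\Psi\bc$ on $X$. By \eqref{inverse}, $\norm\bc_\infty\le M\norm{\widetilde\Psi\bc-f}$ for all $f\in\W(\mA)$. So $\bc\mapsto\widetilde\Psi\bc+\W(\mA)$ is the required embedding.
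\end{proof}

\end{document}
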